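\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[A Short Proof of Optimality for the Supersolution Construction]
{A Short Proof of Optimality for the Supersolution Construction on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hake, Keller and Pogorzelski showed that the square root of a positive
superharmonic potential with summable Laplacian yields a critical Hardy weight
on any transient graph, locally finite or not. Under a condition on the killing
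term, this weight is optimal. We give a short, self-contained proof, which also
covers their version for sign-changing weights. In place of logarithmic cut-off
functions we use the quotient of the potential on a finite set by the potential
on the whole graph. One summation by parts bounds the energy of these quotients,
and this bound gives both criticality and null-criticality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hardy inequality bounds an energy form from below by a weighted square norm,
and one would like the weight to be as large as possible. Devyver, Fraas and
Pinchover \cite{DFP} made this precise for elliptic operators. Their optimal
weights are critical, so they cannot be enlarged anywhere, and null-critical, so
the inequality has no minimizer. They are produced by the supersolution
construction, which assigns the weight $\LL u^{1/2}/u^{1/2}$ to a suitable
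positive superharmonic function $u$.

Keller, Pinchover and Pogorzelski \cite{KPP18} carried the method over to
graphs, for proper functions $u$ of bounded oscillation. These hypotheses rule
out operators such as the fractional Laplacian. Recently, Hake, Keller and
Pogorzelski \cite{HKP} proved a criterion free of both, in which $u$ is a
potential with summable Laplacian. Their proof of criticality uses logarithmic
cut-off functions of $u$. As these need not be finitely supported, a chain of
approximation arguments is required to make them admissible
\cite[Lemmas~7 and 10--13, Proposition~14]{HKP}. Null-criticality is then drawn
from the companion papers \cite{HKPa,HKPS}. Logarithmic cut-offs are also used
in the subsequent criteria of \cite{HKPc} for proper functions and of \cite{DKP}
for Green potentials vanishing at infinity.

In this note we prove the theorem of \cite{HKP} in full, using different
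cut-offs. Let $u=Gk$ be the potential of a summable $k\ge0$ and let $u_n$ be the
potential of $k$ on a finite set $K_n$ with Dirichlet boundary conditions. The
quotient $h_n=u_n/u$ is finitely supported and increases to $1$ as $K_n$
exhausts the graph. For the counting measure, summation by parts gives
\begin{equation}\label{eq:intro}
\frac12\sum_{x,y}b(x,y)\big(u(x)+u(y)\big)\big(h_n(x)-h_n(y)\big)^2
\le\sum_X(2h_n-h_n^2)k\le\sum_Xk .
\end{equation}
Suitable convex combinations of the $h_n$ therefore have energy tending to zero.
Criticality now follows from the inequality between the geometric and the
arithmetic mean, and null-criticality from the Cauchy--Schwarz inequality. Level
sets of $u$ play no role, and all test functions have finite support.

The edge weights in \eqref{eq:intro} have a history in probability. If $u$ is
the Green's function, they are the expected numbers of edge crossings of the
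random walk. Benjamini, Gurel-Gurevich and Lyons \cite[Theorem~2.1]{BGL} proved
that they define a recurrent network when the graph is locally finite and has no
killing term. In that case our Lemma~\ref{lem:key} is their result. Their proof
subdivides edges along level sets and uses a convergence theorem for Dirichlet
functions along random paths.

What we contribute is the choice of $h_n$, the estimate \eqref{eq:intro}, and
its use for both halves of the theorem. The other ingredients are known. The
ground state transform and the product rule \eqref{eq:w} are standard, cf.\
\cite{KPP18,KPP20}, as is the principle that cut-offs of bounded energy suffice
for recurrence, cf.\ \cite[Lemma~2.3]{BGL} and \cite[Lemma~5]{HKPa}. The
necessary condition for positive criticality in Step~3 of
Section~\ref{sec:weights} is due to \cite[Propositions~21 and~22]{HKPa}, and its
link with the potential of the killing term to \cite{HKPS}. We prove what we
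need of these facts.

\medskip
\noindent\textbf{Organization of the article.}
Section~\ref{sec:main} contains the setting and the theorem. The cut-off
functions are constructed in Section~\ref{sec:key}. In
Section~\ref{sec:weights} we state the more general form of the theorem, in
which weights may change sign, and prove both forms.

\section{Main results}\label{sec:main}

We follow the notation of \cite{HKP,KLW}. Let $X$ be countable and
$m\colon X\to(0,\infty)$. A \emph{graph} $(b,c)$ over $(X,m)$ consists of
symmetric edge weights $b\colon X\times X\to[0,\infty)$, with zero diagonal and
$\deg(x)=\sum_yb(x,y)<\infty$, and a \emph{killing term}
$c\colon X\to[0,\infty)$. All graphs are assumed to be connected. We write
$C_c(X)$ for the finitely supported functions, $1_x$ for the indicator function
of $\{x\}$, and
\[
\nabla f(x,y)=f(x)-f(y).
\]
On $\F=\{f\colon X\to\R\mid\sum_yb(x,y)|f(y)|<\infty\text{ for all }x\}$, the
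\emph{Laplacian} is given by
\[
\LL f(x)=\frac1{m(x)}\Big(\sum_{y\in X}b(x,y)\nabla f(x,y)+c(x)f(x)\Big).
\]
Its energy form is
\[
\Q(f,g)=\frac12\sum_{X\times X}b\,\nabla f\,\nabla g+\sum_Xcfg,
\qquad \Q(f)=\Q(f,f).
\]
Functions of finite energy belong to $\F$ by the Cauchy--Schwarz inequality.
Among them, $\D_0$ denotes the closure of $C_c(X)$ in the norm
$(\Q(f)+f(o)^2)^{1/2}$, where $o\in X$ is fixed. The symmetry of $b$ gives
\emph{Green's formula}
\begin{equation}\label{eq:green}
\Q(f,\varphi)=\sum_Xm\varphi\,\LL f,\qquad f\in\F,\ \varphi\in C_c(X),
\end{equation}
in which all sums converge absolutely.

We call $w\colon X\to\R$ a \emph{Hardy type weight} if
$\Q(\varphi)\ge\sum_Xmw\varphi^2$ for all $\varphi\in C_c(X)$, and a
\emph{Hardy weight} if moreover $w\ge0$. Such a $w$ is \emph{critical} if no
other Hardy type weight dominates it. In that case $\LL v=wv$ has, up to
scaling, exactly one strictly positive solution $v\in\F$, the \emph{ground
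state} \cite[Theorem~5.3]{KPP20}. For our weights we will check this directly. A
critical weight is \emph{null-critical}, or \emph{optimal}, if
$\sum_Xm|w|v^2=\infty$, and \emph{positive critical} otherwise.

The graph is \emph{transient} if it has a non-zero Hardy weight. By
connectedness, point evaluations on $\D_0$ are then continuous with respect to
$\Q^{1/2}$. The \emph{Green's function} $G(\cdot,y)$ of a transient graph is the
unique element of $\D_0$ with $\LL G(\cdot,y)=1_y$. We put
\[
Gk(x)=\sum_{y\in X}G(x,y)k(y)
\]
and let $\GG$ be the set of all $k$ for which these series converge absolutely.
The elements of $\PP=\{Gk\mid k\in\GG\}$ are the \emph{potentials}. If the graph
is not transient, we set $\PP=\emptyset$. Finally, $u\in\F$ is
\emph{superharmonic} if $\LL u\ge0$.

\begin{theorem}[{\cite[Theorem~1]{HKP}}]\label{thm:main}
Let $(b,c)$ be a transient connected graph over $(X,m)$. Suppose that $u\in\PP$
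is strictly positive and superharmonic, and that $\LL u\in\ell^1(X,m)$. Then
$w=\LL u^{1/2}/u^{1/2}$ is a critical Hardy weight. It is null-critical whenever
$G(c/m)(x)<1$ for some $x\in X$.
\end{theorem}

The basic example is the Green's function itself, cf.\ \cite[Theorem~2]{HKP}.

\begin{corollary}\label{cor:green}
Let $(b,c)$ be a transient connected graph over $(X,m)$, let $o\in X$ and
$u=G(\cdot,o)$. Then $\LL u^{1/2}/u^{1/2}$ is a critical Hardy weight. It is
null-critical if $\sum_Xcu\ne m(o)$, and thus in particular if $c=0$.
\end{corollary}

The applications in \cite{HKP} to fractional Laplacians and Schr\"odinger
operators are deduced there from these statements, and we do not repeat them.

\begin{remark}[The measure]
Replacing $m$ by the counting measure turns $\LL$ into $m\LL$, the weight $w$
into $mw$, and $G(x,y)$ into $G(x,y)/m(y)$. The form $\Q$, the spaces $\D_0$ and
$\PP$, and the notions of criticality are unaffected, and the function $G(c/m)$
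is now written $Gc$. \emph{In Section~\ref{sec:key} and in all proofs we
therefore take $m=1$.}
\end{remark}

\section{The key lemma}\label{sec:key}

In this section the graph is transient, and $K_1\subseteq K_2\subseteq\dots$ are
finite sets with union $X$. We first collect textbook facts on the Green's
function, cf.\ \cite[Chapter~6]{KLW}. Their proofs are included for
completeness.

\begin{lemma}[Exhaustion]\label{lem:exh}
For every $k\colon X\to\R$ there is a unique function $G_nk$ which vanishes
outside $K_n$ and satisfies $\LL G_nk=k$ on $K_n$. Moreover:
\begin{itemize}
\item[(a)] If $f\in\D_0$, then $G_n\LL f\to f$ pointwise.
\item[(b)] $G$ is symmetric, and $0\le G_nk\nearrow Gk$ pointwise if $k\ge0$.
\item[(c)] If $k\in\GG$, then $Gk\in\F$ and $\LL Gk=k$.
\item[(d)] $Gc\le1$ and $\ell^1(X)\subseteq\GG$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the minimum principle: if $\LL f\ge0$ on a finite set $K$ and $f\ge0$
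outside $K$, then $f\ge0$. Indeed, at a negative minimum $x$ we must have
$c(x)=0$ and $f=f(x)$ at all neighbours of $x$. Connectedness then gives $X=K$
and $\Q(1)=0$, contrary to transience. Hence the symmetric matrix of $\LL$ on
$K_n$ is invertible, its inverse is $G_n$, and $0\le G_nk\le G_{n+1}k$ for
$k\ge0$.

(a) By \eqref{eq:green}, $G_n\LL f$ is the $\Q$-orthogonal projection of $f$
onto the functions supported in $K_n$. These spaces increase to the dense
subspace $C_c(X)$, so the projections converge to $f$ in energy and hence
pointwise.

(b) By (a), $G_n1_y\nearrow G(\cdot,y)$. Now use the symmetry of $G_n$ and
monotone convergence.

(c) We may assume $k\ge0$. Let $n\to\infty$ in the equation
$(\deg+c)(x)\,G_nk(x)=k(x)+\sum_yb(x,y)G_nk(y)$, which holds for $x\in K_n$.

(d) Note that $\LL1=c\ge0$. Apply the minimum principle to $1-G_nc$ on $K_n$ and
to $G_n1_x(x)-G_n1_x$ on $K_n\setminus\{x\}$. In the limit we get $Gc\le1$ and
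$G(x,y)=G(y,x)\le G(x,x)$.
\end{proof}

For $0<u\in\F$ and $\varphi\in C_c(X)$ we consider the finite quantity
\[
\E_u(\varphi)=\sum_{x,y\in X}b(x,y)\,u(y)\,\nabla\varphi(x,y)^2
=\frac12\sum_{x,y\in X}b(x,y)\big(u(x)+u(y)\big)\nabla\varphi(x,y)^2 .
\]
A \emph{cut-off sequence for $u$} is a sequence $(e_n)$ in $C_c(X)$ such that
\[
0\le e_n\le1,\qquad e_n\to1\text{ pointwise},\qquad \E_u(e_n)\to0 .
\]

\begin{lemma}[Key lemma]\label{lem:key}
If $0<u\le Gk$ for some $0\le k\in\ell^1(X)$, then there is a cut-off sequence
for $u$.
\end{lemma}

\begin{proof}
Since $\E_u$ is increasing in $u$, we may assume $u=Gk$. For
$\varphi\in C_c(X)$ we have, at each pair $(x,y)$,
\[
\big(u(x)+u(y)\big)\nabla\varphi
=2\nabla(u\varphi)-\big(\varphi(x)+\varphi(y)\big)\nabla u .
\]
We multiply by $\frac12b\,\nabla\varphi$, sum over $X\times X$ and apply
\eqref{eq:green} to obtain
\[
\E_u(\varphi)+\sum_Xcu\varphi^2
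=2\Q(u\varphi,\varphi)-\Q(u,\varphi^2)
=\sum_X\big(2\varphi\,\LL(u\varphi)-\varphi^2\LL u\big).
\]
Now let
\[
h_n=\frac{G_nk}{Gk}.
\]
By Lemma~\ref{lem:exh}, we have $0\le h_n\nearrow1$. Furthermore, $h_n$ vanishes
outside $K_n$, and $\LL(uh_n)=k=\LL u$ on $K_n$. The choice $\varphi=h_n$
therefore gives
\[
\E_u(h_n)\le\sum_X(2h_n-h_n^2)\,k\le\sum_Xk .
\]

Thus $(\nabla h_n)$ is bounded in the $\ell^2$ space over $X\times X$ with
weight $b(x,y)u(y)$. It tends to zero pointwise, and hence weakly. As the weak
closure of a convex set equals its norm closure (Mazur's lemma), there is a
finite convex combination $e_n$ of $h_n,h_{n+1},\dots$ with $\E_u(e_n)\le1/n$.
Since $h_n\le e_n\le1$, these functions form a cut-off sequence.
\end{proof}

\section{Null-critical Hardy type weights}\label{sec:weights}

The general form of the theorem requires neither superharmonicity nor
transience.

\begin{theorem}[{\cite[Theorem~8]{HKP}}]\label{thm:general}
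Let $(b,c)$ be a connected graph over $(X,m)$. Suppose that $u\in\D_0\cup\PP$ is
strictly positive and that $\LL u\in\ell^1(X,m)$. Then $w=\LL u^{1/2}/u^{1/2}$
is a critical Hardy type weight. It is null-critical whenever
\[
\sum_Xm\,\LL u\ne\sum_Xcu,
\]
where the right hand side may be infinite.
\end{theorem}

From now on $m=1$ and $v=u^{1/2}$. We have $v\in\F$ because $v\le1+u$. The
identity $2v(x)\nabla v=\nabla u+(\nabla v)^2$ at the pair $(x,y)$ yields the
product rule
\begin{equation}\label{eq:w}
2w(x)u(x)=\LL u(x)+c(x)u(x)+\sum_{y\in X}b(x,y)\nabla v(x,y)^2 .
\end{equation}
We first deduce the results of Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:green}]
Write $u=Gk$. Then $k=\LL u$ is non-negative, summable and not identically zero.
By \eqref{eq:w} we have $w\ge0$, and $w$ is critical by
Theorem~\ref{thm:general}.

By Lemma~\ref{lem:exh}, the function $\eta=1-Gc$ satisfies $\eta\ge0$ and
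$\LL\eta=0$. If it vanishes at a vertex, it therefore vanishes at all
neighbours, and so everywhere. Hence $Gc<1$ at one vertex implies $Gc<1$ on $X$.
The symmetry of $G$ then gives
\[
\sum_Xcu=\sum_Xk\,Gc<\sum_Xk=\sum_X\LL u ,
\]
so $w$ is null-critical by Theorem~\ref{thm:general}. For the corollary, take
$k=1_o$ and apply Theorem~\ref{thm:general} directly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1: There is a cut-off sequence $(e_n)$ for $u$.}
If $u=Gk\in\PP$, then $k=\LL u$ is summable and $u\le G|k|$, so
Lemma~\ref{lem:key} applies.

Let $u\in\D_0$. Since $\E_u$ does not involve the killing term, we may replace
$c$ by $c+1_o$ for the duration of this step. This makes the graph transient,
leaves $\D_0$ unchanged and alters $\LL u$ only at $o$. By
Lemma~\ref{lem:exh}~(a) and~(b), we have $u=\lim_nG_n\LL u\le G|\LL u|$, and
Lemma~\ref{lem:key} applies again.

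\smallskip
\emph{Step 2: Criticality.}
For $\varphi\in C_c(X)$ let
\[
\Q_v(\varphi)=\frac12\sum_{x,y\in X}b(x,y)v(x)v(y)\nabla\varphi(x,y)^2 .
\]
At each pair $(x,y)$ we have
$(\nabla(v\varphi))^2-\nabla v\,\nabla(v\varphi^2)=v(x)v(y)(\nabla\varphi)^2$.
With \eqref{eq:green} and $\LL v=wv$, this gives the ground state transform
\begin{equation}\label{eq:gst}
\Q(v\varphi)-\sum_Xw(v\varphi)^2=\Q(v\varphi)-\Q(v,v\varphi^2)=\Q_v(\varphi).
\end{equation}
As $\Q_v\ge0$ and $v>0$, the function $w$ is a Hardy type weight. From
$2v(x)v(y)\le u(x)+u(y)$ we get $\Q_v\le\frac12\E_u$. So if $w'\ge w$ is a Hardy
type weight, then
\[
\sum_X(w'-w)\,ue_n^2\le\Q_v(e_n)\le\tfrac12\E_u(e_n)\longrightarrow0 .
\]
Since $e_n\to1$ pointwise, $w'=w$. Thus $w$ is critical.

The ground state is $v$. Indeed, if $\tilde v>0$ also solves
$\LL\tilde v=w\tilde v$, then \eqref{eq:gst} for $v$ and for $\tilde v$ shows
$\Q_{\tilde v}(e_nv/\tilde v)=\Q_v(e_n)\to0$. Hence $v/\tilde v$ is constant
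along every edge, and so on $X$.

\smallskip
\emph{Step 3: Null-criticality.}
Suppose that $\sum_X|w|u<\infty$. We have to show $\sum_X\LL u=\sum_Xcu$. The
last two terms in \eqref{eq:w} are non-negative and the other two are summable.
Hence
\[
\sum_Xcu<\infty\qquad\text{and}\qquad A=\sum_{X\times X}b\,(\nabla v)^2<\infty .
\]
By \eqref{eq:green}, the factorization $\nabla u=(v(x)+v(y))\nabla v$ and
symmetry in $x$ and $y$,
\[
\sum_Xe_n(\LL u-cu)=\frac12\sum_{X\times X}b\,\nabla u\,\nabla e_n
=\sum_{x,y\in X}b(x,y)\,\nabla v(x,y)\;v(y)\nabla e_n(x,y).
\]
By the Cauchy--Schwarz inequality, the right hand side has modulus at most
$A^{1/2}\E_u(e_n)^{1/2}$, which tends to zero. The left hand side tends to
$\sum_X(\LL u-cu)$ by dominated convergence. So this sum vanishes.
\end{proof}

\begin{remark}[Optimality near infinity]
Null-critical weights are known to be optimal near infinity
\cite[Proposition~15]{HKPa}. For the weights above, this can also be read off
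from the cut-off sequence. Suppose that $K$ is finite, $\varepsilon>0$, and
$\Q(\varphi)\ge\sum_X(w+\varepsilon|w|)\varphi^2$ for all $\varphi\in C_c(X)$
vanishing on $K$. We take $\varphi=ve_n1_{X\setminus K}$ and obtain from
\eqref{eq:gst}
\[
\varepsilon\sum_{X\setminus K}|w|ue_n^2\le\Q_v(e_n1_{X\setminus K})
\le2\Q_v(e_n)+2\Q_v(e_n1_K)\longrightarrow2\Q_v(1_K)<\infty .
\]
By Fatou's lemma $\sum_X|w|u<\infty$, so $w$ is not null-critical.
\end{remark}

\end{document}
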